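# Choiceless Polynomial Time on Rigid Structures with Bounded Colour Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choiceless Polynomial Time (CPT) was recently separated from polynomial time (P) by means of highly symmetric structures. Fixed-point logic with counting fails even without symmetry: it cannot order the multipedes of Gurevich and Shelah, which are rigid and have bounded colour classes. We show that CPT has no counterexample of this kind. On every structure with bounded colour classes, a CPT program returns either a linear order or a non-empty set of non-trivial automorphisms. Hence CPT defines rigidity on these structures and captures P on the rigid ones. This was previously known only for abelian colours and for certain dihedral colours. We also canonise bounded colour-class structures with polynomially many automorphisms, and rigid graphs of bounded eigenvalue multiplicity. The proof rests on a local-to-global theorem for diagrams of finite groups.

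## 1 Introduction

Whether some logic captures P on all finite structures is the main open question of descriptive complexity [14]. Structures with *bounded colour classes* are a standard test for candidate logics. They are canonised in polynomial time by elementary group theory [2, 4], but that algorithm makes choices which a logic cannot make.

Fixed-point logic with counting (FPC) fails this test in two ways. It cannot distinguish the graphs of Cai, Fürer and Immerman [8], which have many automorphisms. It also cannot order the *multipedes* of Gurevich and Shelah [15], which are *rigid*: their only automorphism is the identity. Blass, Gurevich and Shelah considered both constructions as candidates for separating their logic CPT from P [5, 6]. Both turned out to be tractable. Dawar, Richerby and Rossman handled the first [11]. Abu Zaid, Grädel, Grohe and Pakusa handled the second, by canonising bounded colour-class structures whose colour classes have abelian automorphism groups [1].

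Lichter and Schweitzer [17] discuss the open problem of canonising all bounded colour-class structures in CPT. They solve it for graphs with dihedral or cyclic colours, and for ternary structures with odd dihedral or cyclic colours. For other colour groups the problem remained open even on rigid structures. Rigidity is a global property, and places no restriction on the groups of the individual colour classes.

The recent separation of CPT from P [18] makes the rigid case more pressing. Its witnesses consist of blocks of bounded size, and its proof relies on a large non-abelian group of automorphisms. For FPC, multipedes show that such symmetry can be dispensed with. Are there non-abelian multipedes that do the same for CPT?

**Contributions.** We show that there are none. Our main result (Theorem 4.1) is a CPT program which, on any structure with bounded colour classes, returns either a linear order or a non-empty set of non-trivial automorphisms. It applies to all colour groups and to every signature. It also applies to large colour classes, provided CPT can define some set of linear orders on each of them.

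We draw three consequences.

- On these structures CPT defines rigidity, and it captures P on the rigid ones (Corollary 5.1).
- With bounded colour classes, CPT canonises all structures with polynomially many automorphisms (Theorem 5.2). A superpolynomial automorphism group is therefore necessary for any separation from P in this setting.
- CPT defines rigidity for graphs of bounded eigenvalue multiplicity, and captures P on the rigid ones (Corollary 5.4).

The program maintains a local group on every small set of colour classes. It shrinks these groups using local tests and linear equations on their *abelian* quotients. This need not determine the automorphism group. Our technical result (Theorem 3.3) says that, if the process stops with a non-trivial local group, then at least one local symmetry is global. For $p$-groups the reason is simple. Linear algebra produces local permutations that agree modulo the Frattini subgroups, and their longest non-trivial iterated commutators and powers agree exactly. For arbitrary groups we combine this idea with the radical filtration of the modular group algebras.

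**Outline.** Section 2 fixes notation. Section 3 proves the local-to-global theorem and involves no logic. Section 4 gives the CPT program, and Section 5 its applications. The proof of one programming lemma is deferred to the appendix.

## 2 Preliminaries

Structures are finite and relational, over a fixed signature. We write $A$ for the domain of $\mathfrak A$, and set $n=|A|$ and $[k]=\{1,\dots,k\}$. A *coloured* structure carries a total preorder, whose classes $A_1,\dots,A_m$ are its *colour classes*. It is *$q$-bounded* if all of them have size at most $q$. A *labelling* of a set $B$ is a bijection $B\to[|B|]$.

### Choiceless Polynomial Time

We use CPT with counting, and refer to [5, 13] for its syntax. A program builds hereditarily finite sets over $A$ by comprehension and iteration. The number of steps and the sizes of the transitive closures of these sets are polynomially bounded. Programs commute with isomorphisms, so whatever they compute on $\mathfrak A$ is fixed by $\mathrm{Aut}(\mathfrak A)$.

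An *ordered object* is one built from numbers alone. By the Immerman–Vardi theorem [16, 21], CPT can run any polynomial-time algorithm on ordered objects. In particular, it can select the least element of a set of ordered objects. If CPT defines an ordered copy of each structure in a class, it *canonises* the class, and then it captures P on it.

**Definition 2.1.** A class of coloured structures has *orderable colours* if some CPT program computes, on each of its members, a non-empty set of labellings of every colour class.

For $q$-bounded structures we may take all labellings. The same works for colour classes of size $O(\log n/\log\log n)$. It also suffices to have an ordered list of permutations generating a transitive group on each class, since breadth-first search from each point then gives a labelling.

### Groups and algebras

All groups are finite. For a prime $p$, let
$$V_p(H)=H/H^p[H,H],$$
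an $\mathbb F_p$-vector space. Let $O^p(H)$ be the subgroup generated by the elements of order prime to $p$. It is the least normal subgroup whose quotient is a $p$-group. The *semisimple residual* of $H$ is the least normal subgroup whose quotient is a direct product of non-abelian simple groups. We use the following standard facts.

1. Surjective homomorphisms map $O^p$, the semisimple residual and the terms of the lower central series onto the corresponding subgroups of the image.
2. If a group $H$ acts on an $\mathbb F_p$-space $W$ through a quotient of order prime to $p$, then $W=[W,H]\oplus C_W(H)$.
3. An abelian normal Sylow subgroup has a complement, and all its complements are conjugate (Schur–Zassenhaus).
4. A surjection of finite-dimensional algebras maps the Jacobson radical onto the Jacobson radical. Modulo the radicals, each simple component maps either to zero or isomorphically onto a simple component.
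5. The elements of $H$ that act trivially on all simple $\mathbb F_p[H]$-modules form the largest normal $p$-subgroup of $H$.

We single out two sets of subgroups. Let $\mathcal N(H)$ consist of the intersections $N_1\cap N_2$, where $N_1$ and $N_2$ are kernels of irreducible representations of $H$ over the same field $\mathbb F_p$, with $p$ dividing $|H|$. We allow $N_1=N_2$. If $H\neq1$, then $H\in\mathcal N(H)$. The *test subgroups* of $H$ are the members of
$$\mathcal T(H)=\bigcup_{N\in\mathcal N(H),\ h\in H}\mathcal N(N\langle h\rangle).$$
This set contains $\mathcal N(H)$ and is closed under conjugation.

The radical and the simple components of an algebra over $\mathbb F_p$ can be computed deterministically in time polynomial in $p$ and the dimension [20]. Hence $\mathcal T(H)$ is computable in polynomial time from the multiplication table of $H$. For $q$-bounded structures our groups have bounded order, and exhaustive search suffices.

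## 3 Global sections of stable diagrams

A *diagram of groups* $G$ consists of a finite directed graph, a group $G_u$ for each node $u$, and a *surjective* homomorphism $\rho_a:G_u\to G_v$ for each arrow $a:u\to v$. Diagrams of vector spaces are defined in the same way.

A *section* is a tuple $(g_u)$ with $\rho_a(g_u)=g_v$ for all arrows. A *family* is a tuple of subgroups $H_u\le G_u$ with $\rho_a(H_u)=H_v$ for all arrows. It is *normal* if each $H_u$ is normal in $G_u$.

A diagram of non-trivial groups may have only the trivial section, and this is what happens in a multipede. In this section we give a condition that rules this out.

### 3.1 Stable diagrams

**Definition 3.1.** A subgroup $D\le G_w$ *propagates* if there are a weakly connected set of nodes $U\ni w$, groups $R_0\le R$, and surjective homomorphisms $\sigma_u:G_u\to R$ for $u\in U$, such that the groups $D_u=\sigma_u^{-1}(R_0)$ satisfy:

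- **(P1)** $D_w=D$, and $\sigma_v\rho_a=\sigma_u$ for every arrow $a:u\to v$ inside $U$.
- **(P2)** No arrow enters $U$, and $\ker\rho_a\not\le D_u$ for every arrow $a:u\to v$ leaving $U$.
- **(P3)** For every prime $p$, every element of $V_p(D)$ extends to a section of $(V_p(D_u))_{u\in U}$.

By (P1), $D_u=\rho_a^{-1}(D_v)$ along arrows inside $U$. Thus an arrow starting at $u\in U$ stays in $U$ exactly when its kernel lies in $D_u$. It follows that (P1) and (P2) determine $U$ and the groups $D_u$ from $w$ and $D$. We call $U=U(D)$ the *domain* of $D$. When $D$ is normal we always take $R=G_w/D$ and $R_0=1$, so that $D_u=\ker\sigma_u$.

**Definition 3.2.** A diagram is *stable* if, for every node $w$, all members of $\mathcal T(G_w)$ propagate. It is *weakly stable* if all members of each $\mathcal N(G_w)$ propagate.

To find a section in CPT, we will also need to know that its centraliser is large. For a set $\mathcal S$ of propagating subgroups of $G_w$, put
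$$C_u(\mathcal S)=\bigcap\{D_u \mid D\in\mathcal S,\ u\in U(D)\},$$
where the empty intersection is $G_u$.

**Theorem 3.3.** *Let $G$ be a stable diagram whose groups are not all trivial. Then there are a node $w$ and a non-trivial section $(g_u)$ such that each $g_u$ centralises $C_u(\mathcal T(G_w))$.*

In Sections 3.2 and 3.3, $G$ is weakly stable and $p$ is a fixed prime. We write $B_u=\mathbb F_p[G_u]$, and $J_u$ for the radical of $B_u$. The group $G_u$ acts by conjugation on itself and on $B_u$. A section $(x_u)$ of a diagram on which $G$ acts is *anchored at $w$* if each $x_u$ is fixed by $C_u(\mathcal N(G_w))$. Sums of sections anchored at $w$ are anchored at $w$.

### 3.2 The first layer of the radical

We first show that the diagram $J/J^2$ is built from two pieces, each of which has enough sections.

**Lemma 3.4.** *There is a family of $G_u$-invariant subspaces $K_u\le J_u/J_u^2$ with the following property. If $p$ divides $|G_w|$, then every element of $K_w$ extends to a section of $K$, and every element of $(J_w/J_w^2)/K_w$ extends to a section of $(J/J^2)/K$. These sections can be chosen anchored at $w$.*

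*Proof.* Let $E,E'$ be simple components of $B_u/J_u$, with identity elements $\varepsilon,\varepsilon'$. The $B_u/J_u$-bimodule $J_u/J_u^2$ is the direct sum, over all such pairs, of the spaces
$$L_u(E,E')=\varepsilon\,(J_u/J_u^2)\,\varepsilon'.$$
Let $N_u$ be the group of elements of $G_u$ whose images in $E$ and in $E'$ are the identity. Let $I_u$ be the kernel of $B_u\to\mathbb F_p[G_u/N_u]$. It is spanned by the elements $b(x-1)$ with $b\in B_u$ and $x\in N_u$.

A tilde will denote an arbitrary lift from $B_u/J_u$ to $B_u$. Since $I_u$ maps to zero in $E$ and in $E'$,
$$\tilde\alpha I_u\subseteq J_u\quad\text{for all }\alpha\in E,\qquad\qquad I_u\tilde\varepsilon'\subseteq J_u. \tag{1}$$
Let $K_u(E,E')\le L_u(E,E')$ be the image of $\tilde\varepsilon I_u\tilde\varepsilon'$, and let $K_u$ be the sum of these spaces. It is a sub-bimodule, hence $G_u$-invariant.

Consider an arrow $a:u\to v$. If $E$ or $E'$ maps to zero in $B_v/J_v$, then $L_u(E,E')$ maps to zero. Otherwise $\ker\rho_a\le N_u$, and $K_u(E,E')$ maps onto the corresponding summand of $K_v$. So $K$ is a family.

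Now fix $w$ and a pair $E,E'$ at $w$. The group $N_w$ belongs to $\mathcal N(G_w)$. Let it propagate with domain $U$ and quotient $R$. Both $E$ and $E'$ are simple components of $\mathbb F_p[R]$ modulo its radical $J_R$. Through $\sigma_u$ they become components of $B_u/J_u$ for every $u\in U$, compatibly with the arrows, and the group $N_u$ defined above is $\ker\sigma_u$.

By (P2), an arrow leaving $U$ kills $E$ or $E'$, and therefore kills $L_u(E,E')$. No arrow enters $U$. So a section over $U$ with values in the spaces $L_u(E,E')$ extends by zero to the whole diagram, and the same holds modulo $K$. Such a section is anchored at $w$, because $N_u$ acts trivially on $L_u(E,E')$.

It remains to construct sections over $U$. The map $J_u/J_u^2\to J_R/J_R^2$ is surjective, and its kernel is the image of $J_u\cap I_u$. Multiplying by $\varepsilon$ and $\varepsilon'$ and using (1), we obtain
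$$L_u(E,E')/K_u(E,E')\ \cong\ \varepsilon\,(J_R/J_R^2)\,\varepsilon'.$$
These isomorphisms commute with the arrows. The quotient is thus a constant diagram on $U$, and all its elements extend.

Finally, $K_u(E,E')$ is spanned by the elements
$$\kappa_u(\alpha,x)=\tilde\alpha\,(x-1)\,\tilde\varepsilon'+J_u^2\qquad(\alpha\in E,\ x\in N_u).$$
By (1), they do not depend on the lifts. We have
$$xy-1=(x-1)+(y-1)+(x-1)(y-1),$$
and by (1) the last term contributes an element of $J_u^2$. So $\kappa_u(\alpha,\cdot)$ is a homomorphism, and it factors through $V_p(N_u)$. These maps commute with the arrows. By (P3), every $\kappa_w(\alpha,x)$ extends to a section over $U$. ∎

### 3.3 Normal families of $p$-groups

If $P$ is a normal family of $p$-groups, conjugation makes $M_u=V_p(P_u)$ a $B_u$-module. We call $P$ *accessible from the top* if, whenever $P_w\neq1$, every element of $M_w/J_wM_w$ extends to a section of $M/JM$ anchored at $w$. The next lemma provides such families, and the one after it extracts sections from them.

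**Lemma 3.5.** *Let $H$ be a normal family such that each $H_u$ satisfies $O^p(H_u)=H_u$ and has a normal Sylow $p$-subgroup $P_u$. Then $P$ is accessible from the top.*

*Proof.* Fix $w$ with $P_w\ne1$, and a simple component $E$ of $B_w/J_w$ with identity $\varepsilon$. Let $N_w\in\mathcal N(G_w)$ be the kernel of $G_w\to E^\times$, and let it propagate with domain $U$. As before, $E$ is a component of $B_u/J_u$ for every $u\in U$. Put
$$W_u=\varepsilon(M_u/J_uM_u).$$
Arrows leaving $U$ kill $W_u$, and $N_u$ acts trivially on $W_u$. So it suffices to extend each element of $W_w$ to a section over $U$.

Multiplication by $\varepsilon$ makes $W_u$ a quotient $P_u/Q_u$, with $Q_u$ normal in $G_u$. It is then an abelian normal Sylow subgroup of $H_u/Q_u$. By facts 2 and 3, the group $H_u/Q_u$ has a quotient isomorphic to $C_{W_u}(H_u)$. Since $O^p(H_u)=H_u$, this centraliser is trivial. Hence $W_u$ acts *regularly* by conjugation on the set $\Omega_u$ of its complements in $H_u/Q_u$.

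The group $N_u$ also acts on $\Omega_u$ by conjugation, and this action commutes with that of $W_u$. A regular abelian permutation group is its own centraliser. So each $x\in N_u$ acts as a unique element $\tau_u(x)\in W_u$, and $\tau_u:N_u\to W_u$ is a homomorphism. By fact 5 we have $P_u\le N_u$, and on $P_u$ the map $\tau_u$ is the quotient map. Thus $\tau_u$ induces a surjection $V_p(N_u)\to W_u$.

Arrows inside $U$ map complements to complements, so they commute with the maps $\tau_u$. The claim now follows from (P3). ∎

**Lemma 3.6.** *Let $P$ be a normal family of $p$-groups, not all trivial, that is accessible from the top. Then $G$ has a non-trivial section with values in $P$ that is anchored at some node.*

*Proof.* Let $c$ be the largest integer such that the $c$-th term $\gamma_c(P_u)$ of the lower central series is non-trivial for some $u$. All the groups $\gamma_c(P_u)$ are then abelian. Let $e\ge0$ be the largest integer such that $Y_u=\gamma_c(P_u)^{p^e}$ is non-trivial for some $u$. Each $Y_u$ is an $\mathbb F_p$-space.

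Since $\gamma_{c+1}(P_u)=1$, the map $(x_1,\dots,x_c)\mapsto[x_1,\dots,x_c]^{p^e}$ induces a multilinear map
$$\mu_u:M_u^c\to Y_u$$
whose values span $Y_u$. These maps are $G_u$-equivariant and commute with the arrows.

For $i\ge0$, consider all values
$$\mu_u(b_1\cdots b_{i_1}m_1,\ \dots,\ b_{i-i_c+1}\cdots b_i\,m_c), \tag{2}$$
where $i_1+\dots+i_c=i$, $\ b_1,\dots,b_i\in J_u$ and $m_1,\dots,m_c\in M_u$. The radicals are nilpotent, so there is a largest $i$ for which such a value is non-zero at some node. Fix this $i$. At every node, (2) then depends only on the classes of the $b$'s modulo $J_u^2$ and of the $m$'s modulo $J_uM_u$.

Next let $j$ be the largest integer such that, at some node $w$, some value (2) is non-zero while $j$ of the $b$'s have their class in $K_w$. Fix this node, this expression and these $j$ positions. At every node, if the arguments in these positions lie in $K_u$, then the value depends on the other $b$'s only modulo $K_u$. The expression therefore defines multilinear maps
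$$K_u^{\,j}\times\bigl((J_u/J_u^2)/K_u\bigr)^{i-j}\times(M_u/J_uM_u)^c\longrightarrow Y_u.$$
They are equivariant and commute with the arrows, and the map at $w$ is non-zero.

Choose arguments at $w$ that give a non-zero value. Since $P_w\ne1$, Lemma 3.4 and the hypothesis on $P$ extend each argument to a section anchored at $w$. Evaluating the maps on these sections gives a section of $Y$. It is anchored at $w$ and non-trivial at $w$. ∎

### 3.4 The general case

*Proof of Theorem 3.3.* Since $C_u(\mathcal T(G_w))\le C_u(\mathcal N(G_w))$, any non-trivial anchored section satisfies the conclusion.

Suppose first that all $G_u$ are nilpotent. Choose a prime $p$ dividing some $|G_u|$, and let $P$ be the family of Sylow $p$-subgroups. Then $M_u=V_p(G_u)$ is a trivial module, so $J_uM_u=0$. No arrow enters or leaves the domain of the subgroup $G_w$ of $G_w$. Hence (P3) shows that $P$ is accessible from the top, and Lemma 3.6 applies.

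Otherwise, call a family *nilpotent* if all its members are nilpotent, and let $H$ be a normal family that is minimal among the non-nilpotent ones.

**Case 1: some $H_u$ is not perfect.** Choose a prime $\ell$ such that $O^\ell(H)$ is a proper subfamily of $H$. It is nilpotent by minimality. Each $O^\ell(H_u)$ is generated by elements of order prime to $\ell$, so its order is prime to $\ell$.

Let $H_w$ be non-nilpotent, with Sylow $\ell$-subgroup $Q$. For some prime $p\neq\ell$, the group $Q$ does not centralise the Sylow $p$-subgroup of $O^\ell(H_w)$. Let $P_u$ be the Sylow $p$-subgroup of $O^\ell(H_u)$. It is a normal Sylow subgroup of $H_u$.

The group $O^p(H_w)$ contains $Q$. If it were nilpotent, then $Q$ would be normal in $H_w$ and would centralise $P_w$. So the family $O^p(H)$ is not nilpotent, and it equals $H$ by minimality. Lemmas 3.5 and 3.6 give the required section.

**Case 2: all $H_u$ are perfect.** The semisimple residuals $F_u$ of the $H_u$ form a proper subfamily, which is nilpotent by minimality. We first show that all non-trivial quotients $H_u/F_u$ are copies of a single group.

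Choose $w$ with $H_w\neq1$, and a minimal normal subgroup $T_w/F_w$ of $G_w/F_w$ inside $H_w/F_w$. Let $N_w$ be its centraliser in $G_w$, and put $R=G_w/N_w$. The image $S\cong T_w/F_w$ of $T_w$ is a non-abelian minimal normal subgroup of $R$ with trivial centraliser. Therefore
$$\text{every non-trivial normal subgroup of }R\text{ contains }S. \tag{3}$$
By (3) and fact 5, $R$ has a faithful irreducible representation over every prime field. So $N_w\in\mathcal N(G_w)$. Let it propagate with domain $U$, maps $\sigma_u$ and kernels $N_u$. For the same reason, $N_u\in\mathcal N(G_u)$ for all $u\in U$.

The quotient $H_w/F_w$ is the direct product of $T_w/F_w$ and its centraliser, so $\sigma_w(H_w)=S$. Since $U$ is connected, $\sigma_u(H_u)=S$ for all $u\in U$. For $u\in U$, let $T_u/F_u$ be the direct complement of $(H_u\cap N_u)/F_u$ in $H_u/F_u$. Then $T_u$ is normal in $G_u$, and $\sigma_u$ maps it onto $S$ with kernel $F_u$. For $u\notin U$, put $T_u=F_u$.

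We claim that $T$ is a family. An arrow inside $U$ maps $H_u\cap N_u$ onto $H_v\cap N_v$, and hence $T_u$ onto $T_v$. If $a:u\to v$ leaves $U$, then $\sigma_u(\ker\rho_a)\ge S$ by (P2) and (3). The subgroup $[\ker\rho_a,T_u]$ of $T_u\cap\ker\rho_a$ then maps onto $[S,S]=S$. So $T_u=(T_u\cap\ker\rho_a)F_u$, and $\rho_a(T_u)=F_v=T_v$. Since no arrow enters $U$, the claim follows.

By minimality, $T=H$. For $u\in U$ we get $H_u/F_u\cong S$ through $\sigma_u$. For $u\notin U$, the group $H_u$ is both nilpotent and perfect, hence trivial. Consequently, any section over $U$ with values in $H$ extends by the identity to all nodes.

**Case 2a: each $F_u$ is central in $H_u$.** Take $s,s'\in S$ that do not commute. For $u\in U$, let $g_u$ be the commutator of lifts of $s$ and $s'$ to $H_u$. It does not depend on the lifts, so these elements form a non-trivial section. Conjugation by $N_u$ maps lifts to lifts, and therefore fixes $g_u$. The section is anchored at $w$.

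**Case 2b: some $F_z$ is not central in $H_z$.** For some prime $p$, the Sylow $p$-subgroup $F_z^{(p)}$ of $F_z$ is not central in $H_z$. Since $H_z$ is perfect, $O^p(H_z)=H_z$. So some $h\in H_z$ of order prime to $p$ fails to centralise $F_z^{(p)}$. Put $t=\sigma_z(h)$, and consider the following diagram on $U$ and normal family in it:
$$G'_u=\sigma_u^{-1}(\langle t\rangle),\qquad H'_u=O^p(H_u\cap G'_u).$$
The group $H_u\cap G'_u$ is an extension of $F_u$ by $\langle t\rangle$, whose order is prime to $p$. Hence $H'_u$ has a normal Sylow $p$-subgroup $P_u$. Moreover $O^p(H'_u)=H'_u$, and $P_z\ge[F_z^{(p)},h]\neq1$.

We check that $G'$ is weakly stable. Let $u\in U$ and $D\in\mathcal N(G'_u)$. The group $G'_u$ is generated by $N_u$ and one further element, so $D\in\mathcal T(G_u)$, and $D$ propagates in $G$. We claim that every $x\in U(D)$ satisfies $x\in U$ and $D_x\le G'_x$. This holds for $x=u$. Suppose it holds for $x$, and let $y\in U(D)$ be adjacent to $x$.

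- If the arrow goes from $y$ to $x$, then $y\in U$ by (P2), and we take preimages.
- If the arrow is $a:x\to y$, then $\ker\rho_a\le D_x\le G'_x$. Thus $\sigma_x(\ker\rho_a)$ is a cyclic normal subgroup of $R$, and it is trivial by (3). So $y\in U$ by (P2), and we take images.

This proves the claim. Now restrict the maps that witness the propagation of $D$ to the groups $G'_x$. By connectivity, the restrictions have a common image. Arrows inside $U$ have the same kernels in $G'$ as in $G$. So (P1)–(P3) hold in $G'$, with the same domain and the same groups $D_x$.

Lemmas 3.5 and 3.6, applied to $G'$, give a non-trivial section with values in $P\le H$, anchored in $G'$ at some $w'\in U$. We extend it by the identity. The group $N_{w'}$ is a test subgroup with domain $U$, so $C_u(\mathcal T(G_{w'}))\le N_u\le G'_u$ for all $u\in U$. Since also $\mathcal N(G'_{w'})\subseteq\mathcal T(G_{w'})$, the group $C_u(\mathcal T(G_{w'}))$ is contained in $C_u(\mathcal N(G'_{w'}))$, computed in $G'$. The section therefore satisfies the conclusion at $w'$. ∎

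## 4 Defining an order or an automorphism

**Theorem 4.1.** *Let $\mathcal C$ be a class with orderable colours. There is a CPT program which, on every $\mathfrak A\in\mathcal C$, returns either a linear order on $A$ or a non-empty set of non-trivial automorphisms of $\mathfrak A$.*

We construct a stable diagram whose sections are the automorphisms of $\mathfrak A$, and then apply Theorem 3.3. The groups of this diagram are unordered, but CPT has an ordered copy of each of them, on which all choices are made.

### 4.1 Local labelling cosets

Let $r$ be the largest arity in the signature. The nodes are the non-empty sets $u\subseteq[m]$ of size at most $r$, with an arrow $u\to v$ whenever $v\subsetneq u$. Nodes and arrows are ordered objects. Put $A_u=\bigcup_{i\in u}A_i$.

The program maintains a non-empty set $\Lambda_u$ of labellings of each $A_u$. Initially, $\Lambda_u$ consists of the concatenations of the labellings supplied by Definition 2.1.

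A *test* is a CPT-computable map from some $\Lambda_u$ to ordered objects. If a test is not constant, the program replaces $\Lambda_u$ by the preimage of its least value, and starts again. Tests are tried in a fixed order, so each may assume that all earlier ones are constant. Every replacement decreases $\sum_u|\Lambda_u|$, so there are polynomially many of them. Throughout, each $\Lambda_u$ is invariant under $\mathrm{Aut}(\mathfrak A)$.

The first three tests turn the sets $\Lambda_u$ into compatible labelling cosets, in the tradition of [1, 4].

**Test 1** maps $\lambda\in\Lambda_u$ to the ordered copy $\lambda(\mathfrak A[A_u])$ of the induced substructure.

**Test 2** maps $\lambda\in\Lambda_u$ to $\Lambda_u\lambda^{-1}$. Suppose that it has the constant value $\Gamma_u$. For $\gamma=\mu\lambda^{-1}\in\Gamma_u$ we have
$$\Gamma_u\gamma=(\Lambda_u\mu^{-1})\mu\lambda^{-1}=\Gamma_u.$$
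So $\Gamma_u$ is a group. It is an ordered object, and it acts regularly on $\Lambda_u$ from the left. The group
$$G_u=\lambda^{-1}\Gamma_u\lambda\le\mathrm{Sym}(A_u)$$
does not depend on $\lambda\in\Lambda_u$, and acts regularly on $\Lambda_u$ from the right.

**Test 3** consists, for each arrow $a:u\to v$, of two maps:
$$\lambda\mapsto\{\lambda\mu^{-1}\mid\mu\in\Lambda_v\}\ \text{ on }\Lambda_u,\qquad \mu\mapsto\{\lambda\mu^{-1}\mid\lambda\in\Lambda_u\}\ \text{ on }\Lambda_v.$$
If both are constant, they have the same value, a set of injections $[|A_v|]\to[|A_u|]$. Let $\iota$ be its least member. Then $\pi_a(\lambda)=\iota^{-1}\lambda_{\restriction A_v}$ defines a surjection $\pi_a:\Lambda_u\to\Lambda_v$. It satisfies
$$\pi_a(\gamma\lambda g)=\varphi_a(\gamma)\,\pi_a(\lambda)\,\rho_a(g),$$
where $\varphi_a(\gamma)=\iota^{-1}\gamma\iota$ and $\rho_a(g)=g_{\restriction A_v}$. In particular, $\varphi_a:\Gamma_u\to\Gamma_v$ and $\rho_a:G_u\to G_v$ are surjective homomorphisms.

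**Lemma 4.2.** *If Tests 1–3 are constant, then $G$ is a diagram of groups, and its sections are exactly the tuples $(\alpha_{\restriction A_u})_u$ with $\alpha\in\mathrm{Aut}(\mathfrak A)$.*

*Proof.* An automorphism $\alpha$ satisfies $\Lambda_u\alpha_{\restriction A_u}=\Lambda_u$, so $\alpha_{\restriction A_u}\in G_u$. Conversely, the members of a section are the restrictions of a single permutation of $A$. By Test 1, this permutation preserves each $\mathfrak A[A_u]$. Every tuple of length at most $r$ lies in some $A_u$, so it is an automorphism. ∎

### 4.2 Propagating a subgroup

The next test enforces (P1) and (P2). The domains it builds generalise the reflection components of [17].

Fix a node $w$ and $\Delta\in\mathcal T(\Gamma_w)$, and put $\Theta=\{\Delta\lambda\mid\lambda\in\Lambda_w\}$. We build a set of nodes $U$, subgroups $\Delta_u\le\Gamma_u$, and surjections $\theta_u:\Lambda_u\to\Theta$ whose fibres are the $\Delta_u$-orbits. We start with $U=\{w\}$, $\Delta_w=\Delta$ and $\theta_w(\lambda)=\Delta\lambda$. As long as possible, we take the first arrow $a:u\to v$ of one of the following two kinds.

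- If $v\in U$ and $u\notin U$, add $u$, with $\Delta_u=\varphi_a^{-1}(\Delta_v)$ and $\theta_u=\theta_v\pi_a$.
- If $u\in U$, $v\notin U$ and $\ker\varphi_a\le\Delta_u$, add $v$, with $\Delta_v=\varphi_a(\Delta_u)$ and with $\theta_v$ defined by $\theta_v\pi_a=\theta_u$. This is well defined because the fibres of $\pi_a$ are the orbits of $\ker\varphi_a$.

**Test 4** consists, for each arrow $a:u\to v$ inside $U$, of the map
$$\lambda\mapsto\{\gamma\in\Gamma_v\mid\theta_v(\gamma\pi_a(\lambda))=\theta_u(\lambda)\}\quad\text{on }\Lambda_u.$$
Its values are non-empty. If it is constant, let $\gamma_a$ be the least member of its value, and put
$$\pi'_a(\lambda)=\gamma_a\pi_a(\lambda),\qquad\varphi'_a(\gamma)=\gamma_a\varphi_a(\gamma)\gamma_a^{-1}.$$
Then $\theta_v\pi'_a=\theta_u$, and consequently $\varphi'_a$ maps $\Delta_u$ onto $\Delta_v$.

Each $G_u$ with $u\in U$ acts on $\Theta$ by $\theta_u(\lambda)\cdot g=\theta_u(\lambda g)$. Since $\pi'_a(\lambda g)=\pi'_a(\lambda)\rho_a(g)$, the elements $g$ and $\rho_a(g)$ act identically. By connectivity, all these groups induce the same permutation group $R$ on $\Theta$.

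Fix $\vartheta\in\Theta$, let $R_0$ be its stabiliser in $R$, and put $\Lambda_u^\vartheta=\theta_u^{-1}(\vartheta)$. The stabiliser of $\vartheta$ in $G_u$ is
$$D_u=\lambda^{-1}\Delta_u\lambda\qquad\text{for any }\lambda\in\Lambda_u^\vartheta. \tag{4}$$
Thus (P1) holds. Property (P2) holds because the construction of $U$ has stopped and $\ker\rho_a=\lambda^{-1}(\ker\varphi_a)\lambda$. As $\Delta$ and $\vartheta$ vary, $D_w$ ranges over all of $\mathcal T(G_w)$.

### 4.3 Linear consequences

To enforce (P3), we must add up many local affine functions without choosing a point at which to evaluate them. This is the technique of [1, 11]. We state the form that we need, and prove it in the appendix.

Let $\Omega_1,\dots,\Omega_s$ be an ordered list of sets, with a group $\Delta_i$ acting regularly on $\Omega_i$. A function $f:\prod_i\Omega_i\to\mathbb F_p$ is *affine* if there are homomorphisms $\chi_i:\Delta_i\to\mathbb F_p$ such that
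$$f(\delta_1x_1,\dots,\delta_sx_s)=f(x_1,\dots,x_s)+\sum_i\chi_i(\delta_i).$$

**Lemma 4.3.** *Suppose we are given an ordered list of affine functions, each depending on at most two coordinates and presented by its table. If their sum depends on only one coordinate, then its table can be computed choicelessly in time polynomial in $p$ and the size of the input.*

Keep the notation of Section 4.2, and let $p$ divide $|\Delta|$. For other primes, (P3) is vacuous. The spaces $V_u=V_p(\Delta_u)$ and the maps induced by the $\varphi'_a$ form an ordered diagram $V$ on $U$.

By (4), conjugation by $\lambda\in\Lambda_u^\vartheta$ identifies $V_p(D_u)$ with $V_u$. This identification does not depend on $\lambda$, since inner automorphisms act trivially on $V_p$. It therefore commutes with the arrows. So (P3) holds for $p$ exactly when every element of $V_w$ extends to a section of $V$. The program decides this by Gaussian elimination.

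Suppose that it fails. Then some non-zero linear form $\xi$ on $V_w$ vanishes on all sections. The sections form the kernel of the linear map $x\mapsto(\varphi'_ax_u-x_v)_a$. Hence there are linear forms $\xi_a$ on $V_v$, one for each arrow $a:u\to v$ inside $U$, such that
$$\sum_a\xi_a(\varphi'_ax_u-x_v)=\xi(x_w)\qquad\text{for all }x\in\prod_{u\in U}V_u. \tag{5}$$
The program computes such forms, which are ordered objects. We also regard them as homomorphisms on the groups $\Delta_v$.

For $\vartheta\in\Theta$, define a function on $\prod_{u\in U}\Lambda_u^\vartheta$ by
$$f^\vartheta((\lambda_u)_u)=\sum_{a:u\to v}\xi_a(\delta_a),\qquad\text{where }\delta_a\in\Delta_v\text{ satisfies }\pi'_a(\lambda_u)=\delta_a\lambda_v.$$
Replacing each $\lambda_u$ by $\delta_u\lambda_u$ replaces $\delta_a$ by $\varphi'_a(\delta_u)\,\delta_a\,\delta_v^{-1}$. So each summand is affine, and by (5) the sum changes by $\xi(\delta_w)$. Thus $f^\vartheta$ depends only on $\lambda_w$, and it is not constant. Lemma 4.3 computes its table, for all $\vartheta$ in parallel.

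**Test 5** is run whenever (P3) fails, and maps $\lambda\in\Lambda_w$ to $f^{\theta_w(\lambda)}(\lambda)$. We have just seen that it is never constant.

All groups involved have order at most $\max_u|\Lambda_u|$, so each round has polynomially many tests, each of polynomial cost. We have proved:

**Lemma 4.4.** *After polynomially many steps no test changes the sets $\Lambda_u$, and the diagram $G$ is then stable.*

### 4.4 Extracting automorphisms

It remains to find the section promised by Theorem 3.3. We use the tower-of-groups method [2, 12]. As in Dahan's work on accessible subgroups [9], it needs an order on the group elements but none on the domain. There, that order is assumed to be definable. Here the centraliser condition supplies it, with one labelling as a parameter.

*Proof of Theorem 4.1.* Run the tests until $G$ is stable. If every $G_u$ is trivial, then each $\Lambda_{\{i\}}$ is a singleton. We return the concatenation of these labellings, which is a linear order on $A$.

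Otherwise, do the following for all nodes $w$ and all $\lambda\in\Lambda_w$ in parallel. For $\Delta\in\mathcal T(\Gamma_w)$, write $U^\Delta$ and $\theta_u^\Delta$ for the data of Section 4.2. Map each $\mu\in\Lambda_u$ to the ordered object
$$\{(\Delta,\gamma,\gamma')\mid u\in U^\Delta,\ \gamma\in\Gamma_u,\ \gamma'\in\Gamma_w,\ \theta^\Delta_u(\gamma\mu)=\Delta\gamma'\lambda\}.$$
For $x\in G_u$, the labellings $\mu$ and $\mu x$ receive the same value exactly when $x$ fixes all points of all the sets $\Theta$ concerned. By (4), this means that $x$ lies in $C_u=C_u(\mathcal T(G_w))$. So the preimage of the least value is a coset $\mu_0C_u$.

An element $g\in G_u$ centralises $C_u$ if and only if $\mu g\mu^{-1}$ is the same for all $\mu\in\mu_0C_u$. This common value is an ordered object that determines $g$. The program thus obtains an ordered enumeration of the centraliser $Z_u$ of $C_u$ in $G_u$. It also obtains the multiplication table of $Z_u$ and, for each arrow, the subgroup
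$$\{(g,g')\in Z_u\times Z_v\mid\rho_a(g)=g'\}.$$

The sections with values in the groups $Z_u$ form a subgroup of $\prod_uZ_u$. Imposing the arrows one at a time gives a chain of subgroups from $\prod_uZ_u$ down to it. Each step has index at most $|Z_u||Z_v|$ and an easy membership test. For a chain of polynomial length with these properties, generators of the last group are computable in polynomial time [12]. The input to this computation is ordered, so CPT can carry it out.

By Lemma 4.2, the generators are automorphisms of $\mathfrak A$. We return all non-trivial ones, over all $w$ and $\lambda$. By Theorem 3.3, there is at least one. ∎

## 5 Applications

### 5.1 Rigid structures

**Corollary 5.1.** *On every class with orderable colours, and in particular on $q$-bounded structures for every $q$, CPT defines rigidity. It defines a linear order on the rigid members, and captures P on them.*

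*Proof.* A definable linear order is invariant under automorphisms. So the program of Theorem 4.1 returns an order exactly on the rigid inputs. The last statement follows from the Immerman–Vardi theorem. ∎

### 5.2 Structures with few automorphisms

Since the program exhibits automorphisms, it also tells us where individualisation makes progress.

**Theorem 5.2.** *For all $q$ and $k$, CPT canonises the $q$-bounded structures with $|\mathrm{Aut}(\mathfrak A)|\le n^k$, and lists all their automorphisms.*

*Proof.* Run the program of Theorem 4.1. If it returns automorphisms, let $A_i$ be the first colour class on which one of them acts non-trivially. Branch in parallel over the at most $q!$ linear orders of $A_i$. In each branch, add the chosen order to an auxiliary binary relation and repeat.

Each branching replaces the automorphism group by a proper subgroup. The recursion therefore has depth at most $\log_2|\mathrm{Aut}(\mathfrak A)|$, and at most $|\mathrm{Aut}(\mathfrak A)|^{\log_2q!}$ leaves. Each leaf supplies a labelling of $A$.

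The least ordered copy of $\mathfrak A$ given by these labellings is a canonical copy. The set $\Lambda$ of those labellings that produce it is invariant under $\mathrm{Aut}(\mathfrak A)$. Hence $\mathrm{Aut}(\mathfrak A)=\{\lambda^{-1}\mu\mid\lambda,\mu\in\Lambda\}$. ∎

### 5.3 Graphs of bounded eigenvalue multiplicity

Isomorphism is decidable in polynomial time for undirected graphs whose adjacency eigenvalues have bounded multiplicity [3]. These graphs come with no colouring, but they have a definable one that satisfies Definition 2.1.

We use the stable colouring of pairs computed by the two-dimensional Weisfeiler–Leman algorithm. It is definable in FPC, together with an order on the colours [19]. The real matrices that are constant on its classes form an algebra $\mathcal W$. This algebra contains the adjacency matrix and the diagonal indicator matrix of each vertex class.

**Lemma 5.3.** *Let all eigenvalues of a graph have multiplicity at most $k$, and put $b=k\lceil k\ln 2k\rceil$. Every vertex class $X$ contains points $x_1,\dots,x_b$ such that each $y\in X$ is determined by the colours of the pairs $(y,x_1),\dots,(y,x_b)$.*

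*Proof.* The projections $E_i$ onto the eigenspaces are polynomials in the adjacency matrix, so they lie in $\mathcal W$. For $x\in X$, put $v_i(x)=E_ie_x$, where $e_x$ is the standard basis vector. Let $W_i$ be the span of these vectors, and let $d_i\le k$ be its dimension. The weight $\omega_i=\|v_i(x)\|^2$ does not depend on $x\in X$, and $\sum_i\omega_i=1$.

The Gram matrix of $(v_i(x))_{x\in X}$ lies in $\mathcal W$, and so does the orthogonal projection $Q$ onto its range. Hence $Q$ has the constant diagonal entry $d_i/|X|$ on $X$. Every non-zero $z\in W_i$ gives a non-zero vector $\eta=(\langle z,v_i(x)\rangle)_{x\in X}$ in that range, and
$$|\eta_x|^2=|\langle\eta,Qe_x\rangle|^2\le\|\eta\|^2d_i/|X|.$$
So $\eta$ has at least $|X|/k$ non-zero entries. It follows that, for every proper subspace of $W_i$, at least a $1/k$ fraction of the vectors $v_i(x)$ lie outside it.

Draw $x_1,\dots,x_b$ independently and uniformly from $X$, in $k$ rounds of $\lceil k\ln 2k\rceil$ points. If the vectors $v_i(x_j)$ drawn so far do not span $W_i$, a round fails to enlarge their span with probability less than $1/(2k)$. So they fail to span $W_i$ at the end with probability less than $1/2$. Call $i$ *bad* in that case. For some choice of the points, the bad indices have total weight less than $1/2$.

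Suppose that distinct $y,y'\in X$ have the same colours towards all these points. Then $\langle v_i(y)-v_i(y'),v_i(x_j)\rangle=0$ for all $i$ and $j$. Hence $v_i(y)=v_i(y')$ unless $i$ is bad, and
$$2=\|e_y-e_{y'}\|^2=\sum_i\|v_i(y)-v_i(y')\|^2\le4\sum_{i\text{ bad}}\omega_i<2,$$
a contradiction. ∎

**Corollary 5.4.** *For every $k$, CPT defines rigidity on graphs of eigenvalue multiplicity at most $k$, and captures P on the rigid ones.*

*Proof.* Colour the vertices by their Weisfeiler–Leman classes, which does not change the automorphism group. Every tuple as in Lemma 5.3 orders its class lexicographically, and CPT can list all such tuples. So the coloured graphs have orderable colours, and Corollary 5.1 applies. ∎

## 6 Conclusion

On bounded colour classes, CPT can fail to define an order only in the presence of an automorphism, and it can then exhibit one. The step from the graphs of Cai, Fürer and Immerman to multipedes therefore has no analogue for CPT, whatever the colour groups.

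Our method finds some automorphisms, but need not find generators for all of them. The local groups of a stable diagram may still be larger than the restrictions of the automorphism group. This is why Theorem 5.2 depends on the order of that group.

We have not settled the question for arbitrary rigid structures. A CPT-definable order on all rigid graphs would place the Graph Automorphism problem in P. In the other direction, a separation from P on rigid structures must avoid orderable colours. Rigid graphs of bounded degree are a natural next case. Their local groups can have exponential order, so the explicit labelling cosets of Section 4 would have to be replaced by a more succinct representation.

## A Proof of Lemma 4.3

We represent functions by ordered decision diagrams [7], written as hereditarily finite sets. For a function $f$ on $\Omega_1\times\dots\times\Omega_j$, define its *code* $\ulcorner f\urcorner$ as follows. If $j=0$, it is the value of $f$. Otherwise,
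$$\ulcorner f\urcorner=\{(x,\ulcorner f(\cdot,x)\urcorner)\mid x\in\Omega_j\}.$$

A *level-$j$ restriction* of a function on $\prod_{i\le s}\Omega_i$ is obtained by fixing its coordinates beyond the $j$-th. If the function is affine, all its level-$j$ restrictions have the same homomorphisms $\chi_1,\dots,\chi_j$. Since the actions are regular, these restrictions differ by constants, so there are at most $p$ of them. The code of an affine function therefore has a transitive closure of polynomial size. The codes of its restrictions are read off from it level by level.

For a function given by a table on at most two coordinates, each restriction is determined by its level and by the values of those two coordinates, as far as they have been fixed. The codes of all restrictions can thus be built by increasing level.

Given the codes of affine functions $f$ and $f'$, we compute $\ulcorner h+h'\urcorner$ for every pair of level-$j$ restrictions $h$ of $f$ and $h'$ of $f'$. We proceed by induction on $j$, using
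$$\ulcorner h+h'\urcorner=\{(x,\ulcorner h(\cdot,x)+h'(\cdot,x)\urcorner)\mid x\in\Omega_j\}.$$
There are at most $p^2$ pairs on each level, and the last level gives $\ulcorner f+f'\urcorner$. Sums of affine functions are affine. So we may add the given functions in their given order while keeping all codes of polynomial size.

Finally, suppose that the sum depends only on coordinate $i$, and let $x\in\Omega_i$. Descend through its code, keeping the set of restrictions reached. Follow only the pair labelled $x$ at level $i$, and follow all pairs at the other levels. The set reached at level $0$ is a singleton, containing the value of the sum at $x$. None of these steps chooses an element of any $\Omega_j$. ∎
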